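\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

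\title[Curves of minimal degree and Seshadri constants]{Curves of minimal degree and Seshadri constants\\ on the moduli spaces of\\ symplectic and orthogonal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus $g$, and let $\M$ be a component of the moduli space of symplectic bundles of rank $n\ge4$ or of orthogonal bundles of rank $n\ge5$ over $C$. For $g\ge3$ we prove that among all curves, of any genus, through a general point of $\M$, those of minimal degree are exactly the Hecke curves. The bound $g\ge3$ is sharp. When $g$ exceeds an explicit bound independent of $n$, we prove that the Hecke curves also minimize the ratio of degree to multiplicity. This determines the Seshadri constant of $\M$ at a general point.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$ over $\cc$. The moduli space $SU_C(n,d)$ of semistable vector bundles with fixed determinant contains the Hecke curves of Narasimhan and Ramanan \cite{NR}. Following Hwang's work in rank two \cite{Hw}, Sun \cite{Sun} showed that for $g\ge3$ these are the rational curves of least degree through a general point, apart from one exception in genus three (see \cite{Liu}). Less is known about curves of positive genus. Elliptic curves on $SU_C(2,1)$, for general $C$, are treated in \cite{Sun2}.

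Fix a line bundle $L$ of degree $\ell$ on $C$. Throughout, $\M$ is either the moduli space $\M S_C(n,L)$ of $L$-valued symplectic bundles of rank $n\ge4$, or an irreducible component of the moduli space $\M O_C(n,L)$ of $L$-valued orthogonal bundles of rank $n\ge5$. Degrees are measured by the pull-back of the anticanonical bundle of $SU_C(n,\frac12n\ell)$. Put
\[
\kappa=1\ \text{ in the symplectic case},\qquad \kappa=2\ \text{ in the orthogonal case}.
\]
Choe, Chung and Lee \cite{CCL} constructed symplectic and orthogonal Hecke curves on $\M$, of degree $2n\kappa$. They characterized them as the \emph{rational} curves of minimal degree through a general point, for $g\ge3$ in the symplectic case and $g\ge5$ in the orthogonal case. The tangent directions of these curves were studied further in \cite{CHH}.

Our first result removes the rationality assumption and gives the optimal range of $g$.

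\begin{theorem}\label{main1}
Assume $g\ge3$, and let $[V]\in\M$ be a general point. Every irreducible complete curve $\Gamma\subset\M$ through $[V]$ satisfies $\deg\Gamma\ge2n\kappa$. Equality holds if and only if $\Gamma$ is a symplectic {\rm(}resp.\ orthogonal{\rm)} Hecke curve.
\end{theorem}

The curve $\Gamma$ is allowed to meet the singular locus of $\M$. For $g=2$ the statement fails in both cases (\S\,\ref{genustwo}). Our second result takes the multiplicity into account, and so concerns curves of all degrees.

\begin{theorem}\label{main2}
Assume $g\ge9$ in the symplectic case. In the orthogonal case, assume $g\ge20$ if $\ell$ is even and $g\ge53$ if $\ell$ is odd. Let $[V]\in\M$ be a general point. Then every irreducible complete curve $\Gamma\subset\M$ satisfies
\[
\deg\Gamma\ \ge\ 2n\kappa\cdot\mult_{[V]}\Gamma .
\]
Thus the Seshadri constant at $[V]$ equals $2n\kappa$, and it is computed by the Hecke curves.
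\end{theorem}

In both theorems $C$ is arbitrary, and ``general'' refers to a Zariski dense open subset of $\M$. The genus bounds in Theorem \ref{main2} come from the method. We do not know whether that theorem holds for all $g\ge3$.

Let us outline the proofs. A map $B\to\M$ from a smooth curve gives a bundle $\V$ on $C\times B$. In \cite{Sun} and \cite{CCL} the degree is computed from the splitting type of $\V$ along $B=\pp^1$. We use instead the direct images on $C$ of the twists of $\V$ by line bundles on $B$. These are filtered by subsheaves of $V$, whatever the genus of $B$, and Theorem \ref{main1} comes from a bound on the degrees of all subsheaves of $V$. For Theorem \ref{main2} we choose a generalized theta divisor with suitable multiplicity at $[V]$. A curve violating the inequality lies on this divisor. A multiplication map of sections then shows that its points are Hecke modifications of $V$ of small length, and such curves can be treated directly.

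In \S\,\ref{moduli} we set up the degree formula, and in \S\,\ref{subsheaves} we bound the degrees of subsheaves. A criterion for a curve to be a Hecke curve is given in \S\,\ref{hecke}, and Theorem \ref{main1} is proved in \S\,\ref{minimal}. After further results on general bundles in \S\,\ref{general}, we prove Theorem \ref{main2} in \S\,\ref{seshadri}.

\section{Moduli spaces and the degree formula}\label{moduli}

Put $\mu=\ell/2$ and $K=K_C$. For a bundle $E$ we write $\mu(E)$ for its slope and $E^\vee=E^*\otimes L$. For a coherent sheaf $I$ on $C$, define
\[
\delta(I)=\mu\rk I-\deg I\ \in\ \tfrac12\mathbb Z .
\]
This is additive, and $\delta(E^\vee)=-\delta(E)$. A semistable symplectic or orthogonal bundle $(V,\omega)$ is semistable of slope $\mu$ as a vector bundle \cite[\S\,3]{CCL}. So $\delta\ge0$ on its subsheaves. For a subsheaf of rank $n$, the number $\delta$ is its colength.

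We have $\End V=\cO_C\oplus\ad V\oplus\fp V$, where $\ad V$ consists of the skew-adjoint endomorphisms and $\fp V$ of the traceless self-adjoint ones. The fibers $\fg$ and $\fp$ are irreducible representations of $\fg=\mathfrak{sp}_n$ or $\mathfrak{so}_n$. First order deformations of $(V,\omega)$ are given by $H^1(\ad V)$ and are unobstructed. We fix a smooth irreducible variety $S$ dominating $\M$ and carrying a family with surjective Kodaira--Spencer maps. Generic smoothness gives the following principle.

\begin{itemize}
\item[(G)] Suppose that a scheme of finite type, parametrizing bundles $V$ with some extra structure, dominates $S$. Then over any dense open subset of $S$ it has a point to which all first order deformations of $(V,\omega)$ lift.
\end{itemize}

Let $B$ be a smooth projective connected curve, and let $p,q$ be the projections of $C\times B$ to $C$ and $B$. We often omit $p^*$ and $q^*$. For a coherent sheaf $\X$ on $C\times B$, put
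\[
e(\X)=c_1(\X)\cdot(\{x\}\times B),\qquad k(\X)=\mu\,e(\X)-\ch_2(\X).
\]
The function $k$ is additive, and equals minus the length on sheaves with finite support. For bundles, $k(\X^\vee)=k(\X)$ and $k(p^*E\otimes q^*N)=\delta(E)\deg N$. For a bundle $E$ on $C$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
\deg Rq_*(\X\otimes E)=\rk E\cdot\big(a\,e(\X)-k(\X)\big),\qquad a=\mu(E)+\mu+1-g .
\end{equation}

Let $u\colon B\to\M$ be a nonconstant morphism whose image contains a stable vector bundle. By Tsen's theorem, the generic point of $B$ is represented by a vector bundle over $C\times\operatorname{Spec}\cc(B)$.

\begin{defn}
A \emph{model} of $u$ is an extension of this bundle to a vector bundle $\V$ on $C\times B$ such that all fibers $V_b=\V|_{C\times\{b\}}$ are semistable.
\end{defn}

Models exist by Langton's theorem \cite{Lan}. If $\V$ is a model, so are $\V^\vee$ and the twists of $\V$ by line bundles on $B$. The determinant of $V_b$ is constant, but the form need not extend to a nondegenerate form on every fiber.

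Let $h=\gcd(n,\frac12n\ell)$. By \cite{DN}, the anticanonical bundle of $SU_C(n,\frac12n\ell)$ pulls back to $\det Rq_*(\V\otimes E)^{-2h}$, where $\rk E=n/h$ and $a=0$. Hence every model satisfies
\begin{equation}\label{degree}
\deg u=2n\,k(\V).
\end{equation}

\section{Subsheaves of a general bundle}\label{subsheaves}

We need a bound for all subbundles, isotropic or not. The isotropic case corresponds to the dimension count in \cite[Lemma 4.1]{CCL}. We use the deformation theory of sections of flag bundles, as in \cite{HN}. Upper signs refer to the symplectic case and lower signs to the orthogonal case.

\begin{prop}\label{segre}
Let $g\ge2$ and let $V$ be general in $\M$. Every subsheaf $I\subset V$ of rank $j$ satisfies
\begin{equation}\label{S}
\delta(I)\ \ge\ \frac{j(n-j)}{n}\,(g-1).
\end{equation}
If $I$ is isotropic of rank $r>0$, then
\begin{equation}\label{Siso}
\delta(I)\ \ge\ \frac{r(2n-3r\pm1)}{2(n-r\pm1)}\,(g-1).
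\end{equation}
\end{prop}

\begin{proof}
We may assume that $I$ is a subbundle. Let $M=I\cap I^\perp$ have rank $r$, and put $j'=j-r$ and $n'=n-2r$. The form embeds $I/M$ in $(I/M)^\vee$, so $\delta(I/M)\ge0$. In particular, the flags $M\subset I$ violating one of the inequalities form a family of finite type over $S$. Suppose that it dominates $S$, and choose a member as in (G).

The flag is a section of the bundle of flags $M_x\subset I_x\subset M_x^\perp$ in the fibers of $V$. The normal bundle $T$ of this section has a filtration with quotients
\[
\mathcal Hom(I/M,M^\perp/I),\qquad \mathcal Hom(M,M^\perp/M),\qquad \Sym^2M^*\otimes L\ \ (\text{resp. }{\textstyle\bigwedge^2}M^*\otimes L).
\]
By Witt's theorem the section lies generically in an open orbit, so $\ad V\to T$ is generically surjective. Thus $H^1(\ad V)\to H^1(T)$ is surjective. This is the obstruction map, which vanishes by (G). Hence $H^1(T)=0$ and $\deg T\ge(g-1)\rk T$. With $a_r=n-r\pm1$ and $D_r=\frac r2(2n-3r\pm1)$, this reads
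\[
a_r\,\delta(M)+n'\,\delta(I/M)\ \ge\ (g-1)\big(D_r+j'(n'-j')\big).
\]
For $I=M$ we get \eqref{Siso}, and for $r=0$ we get \eqref{S}. For $r>0$ we have $n'\le a_r\le n$, so the left side is at most $a_r\delta(I)$. Then \eqref{S} follows from
\[
j(n-j)=r(n-r)+j'(n'-j'),\qquad nD_r-a_r\,r(n-r)=\tfrac r2(r\mp1)(n-2r)\ge0 .
\]
This contradicts the choice of the flag.
\end{proof}

Let $\sigma$ be the least value of $\delta$ on subsheaves of rank $1,\dots,n-1$ of a general $V$. Then $\sigma\ge\frac{n-1}{n}(g-1)$. As $\sigma\in\frac12\mathbb Z$, we always have $\sigma\ge1$. For $g\ge3$ we have $\sigma>1$, and $\sigma\ge2$ if $n\ge5$. In particular, for $g\ge3$ a general $V$ is $(1,1)$-stable as a vector bundle, a point left open in \cite[\S\,1]{CHH}.

\begin{lemma}\label{small}
Let $V$ be general, let $W\subset V$ have colength $d$, and let $V'$ be a bundle of rank $n$ and slope $\mu$.
\begin{enumerate}
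\item If $d<\sigma$ and $V'$ is semistable, every nonzero map $W\to V'$ is injective.
\item If $W\subset V'$, then $\delta(Y)\ge\delta(Y\cap W)-d$ for all $Y\subset V'$. So $V'$ is semistable if $d\le\sigma$, and stable if $d<\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the image has $\delta\ge0$, so the kernel has $\delta\le d$. In (2), $Y/(Y\cap W)$ has length at most $d$.
\end{proof}

\section{Hecke curves}\label{hecke}

Let $W\subset V$ have colength $d$, so that $W\subset V\subset W^\vee$. Trivialize $K\otimes L^{-1}$ near the support of $V/W$. As in \cite{Mum}, the sum of the residues of $\omega$ is then a nondegenerate form on the $2d$-dimensional space $W^\vee/W$, with the same symmetry as $\omega$. Functions act on this space by self-adjoint operators. Its Lagrangian $\cO_C$-submodules correspond to the sheaves $W\subset V'\subset W^\vee$ on which $\omega$ is a nondegenerate $L$-valued form.

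Now let $\Theta\subset V_x$ be an isotropic subspace of dimension $\kappa$, and take $W=\ker(V\to V_x/\Theta^\perp)$. Then $W^\vee/W\cong\cc_x^{2\kappa}$, and the component of its Lagrangian Grassmannian containing $V/W$ is a $\pp^1$. The resulting family is the \emph{symplectic} or \emph{orthogonal Hecke curve} of \cite[\S\,4]{CCL}. It fits into
\[
0\to p^*W\to\V\to\cO_{\{x\}\times\pp^1}(-1)^{\oplus\kappa}\to0,
\]
so $k(\V)=\kappa$. If $V$ is general and $\sigma\ge\kappa$, then by Lemma \ref{small} it defines a morphism $\pp^1\to\M$ of degree $2n\kappa$.

\begin{lemma}\label{recognize}
Let $\V$ be a model of $u$ with a nondegenerate symplectic {\rm(}resp.\ orthogonal{\rm)} form $\V\otimes\V\to p^*L$. Let $p^*W\to\V$ be injective on every fiber $C\times\{b\}$, with colength $d\le\kappa$. Then $d=\kappa$ and $u(B)$ is a Hecke curve.
\end{lemma}

\begin{proof}
Since $B$ is complete, the form induced on $W$ does not depend on $b$. So $b\mapsto V_b/W$ is a nonconstant map to the Lagrangian Grassmannian of $W^\vee/W$. This Grassmannian is finite if $d<\kappa$. Hence $d=\kappa$, and a whole component $\pp^1$ consists of submodules.

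We claim that functions act on $W^\vee/W$ by scalars. In the symplectic case they preserve all lines of $\cc^2$, so this is clear. In the orthogonal case, write the space as a tensor product of two symplectic planes, the component being $\{\lambda\otimes\cc^2\}$. An operator preserving all its members has the form $1\otimes\nu$, and it is self-adjoint only if $\nu$ is a scalar.

Thus $W^\vee/W\cong\cc_x^{2\kappa}$ for some $x$. For a fiber $V$ we get $W=\ker(V\to V_x/\Theta^\perp)$ with $\dim\Theta=\kappa$, and the inclusion $W^\vee(-x)\subset W$ says that $\Theta$ is isotropic.
\end{proof}

\section{Curves of minimal degree}\label{minimal}

In this section $u\colon B\to\M$ is the normalization of a curve $\Gamma$ through a general point $[V]=u(b_0)$. Let $\V$ be a model, and put $k=k(\V)=\deg\Gamma/2n$.

\subsection{Direct images}
For a line bundle $N$ on $B$, put
\[
E_N=p_*(\V\otimes N),\qquad E'_N=p_*(\V^\vee\otimes K_B\otimes N^{-1}).
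\]
By Grothendieck--Riemann--Roch, $Rp_*(\V\otimes N)$ has rank $e(\V)+n\chi(N)$ and degree $\ch_2(\V)+n\mu\chi(N)$. So its $\delta$ equals $k$, and relative duality gives
\begin{equation}\label{split}
k=\delta(E_N)+\delta(E'_N)+\operatorname{length}\big(\text{torsion of }R^1p_*(\V\otimes N)\big).
\end{equation}
The subsheaves $E_{N(-ib_0)}$, $i\ge0$, form a finite filtration of $E_N$ whose quotients are subsheaves of $V$. The same applies to $E'_N$. So all three terms in \eqref{split} are nonnegative.

\begin{lemma}\label{last}
If $E_N\ne0$, then $\delta(E_N)\ge1$. If moreover $\delta(E_N)<\min(2,\sigma)$, then we are in the symplectic case and $\Gamma$ is a Hecke curve.
\end{lemma}

\begin{proof}
Let $W$ be the last nonzero term of the filtration. Then $W\subset V$ and $\delta(W)\le\delta(E_N)$. Divide the evaluation map of $W$ by the fibers on which it vanishes. After twisting $\V$, we get a map $\phi\colon p^*W\to\V$ which is nonzero on every fiber and is the inclusion at $b_0$. Since $u$ is nonconstant, $W\ne V$. Thus $\delta(W)\ge1$.

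Under the second assumption, $W$ has colength $1<\sigma$. By Lemma \ref{small}, every $\phi_b$ is injective and every $V_b$ is stable. So the forms on the $V_b$ give an isomorphism $\V\cong\V^\vee\otimes q^*A$ for a line bundle $A$. The zero $x$ of $\det\phi_b$ is independent of $b$, because $\cO_C(x)\cong\det V\otimes\det W^{-1}$. Hence $\V$ is trivial on $\{y\}\times B$ for $y\ne x$, and $A$ is trivial. Now apply Lemma \ref{recognize}.
\end{proof}

\begin{theorem}\label{symp}
In the symplectic case, $\deg\Gamma\ge2n$ for all $g\ge2$. If $g\ge3$, or if $g=2$, $n\ge6$ and $\ell$ is odd, then equality holds only for Hecke curves.
\end{theorem}

\begin{proof}
Apply \eqref{split} and Lemma \ref{last} with $\deg N$ large. It remains to check that $\sigma>1$ when $g=2$, $n\ge6$ and $\ell$ is odd. For subsheaves of even rank this follows from \eqref{S}, and for those of odd rank $\delta$ is not an integer.
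\end{proof}

\subsection{The orthogonal case}

\begin{theorem}\label{orth}
In the orthogonal case with $g\ge3$, we have $\deg\Gamma\ge4n$, and equality holds only for Hecke curves.
\end{theorem}

\begin{proof}
Here $\sigma\ge2$. By Lemma \ref{last}, any nonzero $E_N$ or $E'_N$ has $\delta\ge2$. So $k\ge2$. Assume $k=2$. Then \eqref{split} gives, for every model and every $N$,
\begin{equation}\label{natural}
E_N\ne0\quad\Longrightarrow\quad \delta(E_N)=2\ \text{ and }\ R^1p_*(\V\otimes N)=0 .
\end{equation}

\emph{Step 1. Every model has $e(\V)\equiv0$ or $\pm1\pmod n$.}
Suppose $e(\V)\equiv j$ with $0<j<n$. By \eqref{natural}, some $E_N$ has rank $j$ and $\delta=2$. Its filtration can have only one nonzero quotient, so $E_N$ is a subbundle of $V$. By \eqref{S}, $j=1$ or $j=n-1$.

\emph{Step 2. The curve $B$ is rational.}
Suppose that $B$ has genus $\gamma\ge1$. Let $P=\operatorname{Pic}^{\gamma-1}(B)$, with theta class $\theta$, and let $\xi$ be the class of a point of $C$. Let $\mathcal R$ be the derived direct image on $C\times P$ of the product of $\V$ with a normalized Poincar\'e bundle. Grothendieck--Riemann--Roch gives
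\begin{equation}\label{fm}
\ch(\mathcal R)\cdot\exp(-\mu\xi)=e(\V)-2\xi-n\theta .
\end{equation}
If $e(\V)=1$, then $\mathcal R$ is a line bundle by \eqref{natural}. This contradicts \eqref{fm}, since $(2\xi+n\theta)^2\ne0$. The case $e(\V)=-1$ is dual. So $n$ divides $e(\V)$ for every model.

It follows that all $V_b$ are stable. Indeed, the elementary transformation along a quotient of $V_b$ of slope $\mu$ is again a model, and it lowers $e$ by the rank of that quotient. After a twist we may therefore assume that $e(\V)=0$ and that $\V$ has a nondegenerate $L$-valued orthogonal form.

By \eqref{natural}, $E_N=0$ for all $N\in P$. So the determinant divisor
\[
\Sigma=\{(x,N): H^0(\V|_{\{x\}\times B}\otimes N)\ne0\}\subset C\times P
\]
is finite over $P$. Its class is $2\xi+n\theta$, so $\cO(\Sigma)$ is an exterior product. Thus $\Sigma$ defines a morphism $h$ from $P$ to a linear system of degree two on $C$, with $h^*\cO(1)\equiv n\theta$ ample. Hence $\gamma=1$, the curve $C$ is hyperelliptic, $h\colon P\to\pp^1$ has degree $n$, and $\Sigma=C\times_{\pp^1}P$.

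We count the bundles that arise in this way. Serre duality gives $h(N^{-1})=h(N)$. So $n$ is even, and $h$ factors through a map $\bar h\colon P/{\pm}\cong\pp^1\to\pp^1$ of degree $n/2$. Up to automorphisms of its source, $\bar h$ depends on $n-2$ parameters. By \cite{Mum}, the parity of $h^0$ of an orthogonal bundle twisted by a theta characteristic is constant in families. So if $N^2\cong\cO_B$, the length two sheaf $R^1p_*(\V\otimes N)$ is of the form $\cc_x^2$, and $h(N)$ is a branch point of $C\to\pp^1$. Given $\bar h$, this leaves finitely many choices for the four branch points of $P\to P/{\pm}$.

The curve $\Sigma$ is integral, since $P$ does not dominate $C$. It lies on a smooth surface and has arithmetic genus $n(g+1)+1$. This is therefore the dimension of its compactified Jacobian \cite{AIK}. The sheaf $\mathcal R[1]$ is torsion free of rank one on $\Sigma$, and by Fourier--Mukai inversion \cite{Muk}, $V$ is the direct image of a twist of it by a line bundle. So $V$ lies in a family of dimension at most
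\[
n(g+2)-1\ <\ \tfrac12n(n-1)(g-1)=\dim\M ,
\]
where we used $n\ge6$ and $g\ge3$. This is impossible for general $V$.

\emph{Step 3. There is a model with $e(\V)\in\{0,-1\}$ and an injective symmetric map $\V\to\V^\vee$ whose cokernel is supported on fibers of $q$.}
Models may be chosen independently at different points of $B=\pp^1$. Work near one point, with local parameter $z$. The models between $z^j\V$ and $\V$ correspond to the $z$-stable subbundles of slope $\mu$ in the semistable bundle $\V/z^j\V$ on $C$. So a sum of two models is a model.

Identify the generic fiber with its dual by the form, and take a maximal model with $\V\subset\V^\vee$. Then $z\V^\vee\subset\V$. Indeed, if the least $j$ with $z^j\V^\vee\subset\V$ were at least $2$, then $\V+z^{j-1}\V^\vee$ would be a larger such model. Replacing $(\V,\omega)$ by $(\V^\vee,z\omega)$ changes the rank $r$ of $\V^\vee/\V$ to $n-r$, so we may assume $r\le n/2$.

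Globally we obtain $\V\subset\V^\vee\otimes\cO(a)$, with quotient a sum of bundles of rank $\le n/2$ on distinct fibers. Adding these one at a time gives a chain of models. Along it, $e$ increases from $e(\V)$ to $na-e(\V)$ in steps of size at most $n/2<n-2$. By Step 1, after a twist all these values lie in $\{-1,0,1\}$. Then $a=0$ and $e(\V)\in\{0,-1\}$.

\emph{Step 4. Conclusion.}
Take this model and put $W=p_*\V$, so that $\delta(W)=2$. If $e(\V)=0$, the form is nondegenerate. Also $E_{\cO(-1)}=0$ by \eqref{natural}, so $\V$ is trivial on a general $\{x\}\times\pp^1$. Hence $p^*W\to\V$ is injective on every fiber, and $\Gamma$ is a Hecke curve by Lemma \ref{recognize}.

Suppose $e(\V)=-1$. As in Step 1, $W$ is a subbundle of $V_b$ of corank one for $b$ near $b_0$. The form induced on $W$ is independent of $b$. Consider the first order deformation of $(V_b,\omega)$ given by $\V$. In a local isometric trivialization, the embedding of $W$ varies by a map $\psi\colon W\to V_b$ with $\omega(\psi w,w')+\omega(w,\psi w')=0$. As $W$ has corank one, $\psi$ extends uniquely to a skew-adjoint endomorphism. So there is a unique local isometric trivialization which fixes $W$ pointwise. These trivializations glue. Thus the Kodaira--Spencer map vanishes near $b_0$, a contradiction.
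\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorems \ref{symp} and \ref{orth}, it remains to see that a Hecke curve through $[V]$ has degree $2n\kappa$. It is the image of a morphism of that degree, so this follows from the lower bound.
\end{proof}

\subsection{Genus two}\label{genustwo}
As for vector bundles \cite{Liu}, counterexamples come from lines in spaces of extensions. Let $g=2$.

\begin{example}
Let $V$ be a general symplectic bundle with $L=\cO_C$ and $n\ge6$. By Ghione's theorem (recalled in \S\,\ref{theta}) and \eqref{S}, it has a line subbundle $I$ of degree $-1$. A general class $\eta\in H^1(I^2)\cong\cc^3$ defines a stable extension $E$ of $I^{-1}$ by $I$, since the nonstable extensions form a curve in $\pp^2$. Pull $\eta$ back along $V/I\to V/I^\perp=I^{-1}$. Together with the class of $V$, it spans a line in $\pp\Ext^1(V/I,I)$. This is a family with $k=\delta(I)=1$.

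For finite $b$, the bundle $V_b$ is obtained from $V$ by regluing with transvections, so it is symplectic. It is an extension of $I^{-1}$ by $I^\perp$, and nonzero subsheaves of $I^\perp$ have $\delta\ge1$. A destabilizing subbundle would therefore split $V/I\to I^{-1}$, contrary to the stability of $V$. The bundle $V_\infty$ is an extension of $E$ by $I^\perp/I$, and the latter is stable by \eqref{S}.

We get a curve of degree $2n$ through $[V]$. It is not a Hecke curve: by \eqref{S} and Lemma \ref{small}, no member of a Hecke curve through $[V]$ has a subbundle of degree $0$ and rank $2$ or $n-2$.
\end{example}

\begin{example}
Let $\ell=1$, and let $I$ be a general bundle of rank $3$ and degree $0$. The extensions of $I^\vee$ by $I$ with class in $H^1(\bigwedge^2I\otimes L^{-1})\cong\cc^6$ are orthogonal bundles of rank $n=6$ \cite[Criterion 2.1]{Hit}. The bundle $\bigwedge^2I^*\otimes L$ is general of slope $g-1$, so it has no cohomology. Hence $I$ is a rigid and unobstructed Lagrangian subbundle. So these extensions dominate a component $\M$, and $\pp^5\dashrightarrow\M$ is generically finite onto its image.

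A line in $\pp^5$ gives a family with $k=\delta(I)=\frac32$, and Langton's elementary transformations can only decrease $k$. Thus a general point of $\M$ lies on a rational curve of degree at most $3n<4n$.
\end{example}

\section{Further properties of a general bundle}\label{general}

\textbf{From now on, $g$ satisfies the bounds of Theorem \ref{main2}.}

\subsection{Vanishing results}
Let $U$ be one of $V$, $\ad V$, $\fp V$, and fix a line bundle $A$. Take $V$ and $x\in C$ general, with a local parameter $z$ at $x$. Let $U_j\subset U_x$ be the space of values at $x$ of the sections of $U\otimes A(jx)$. Then
\begin{equation}\label{h1}
h^1(U\otimes A(ix))=\sum_{j>i}\operatorname{codim}U_j .
\end{equation}
As $V$ is general, these sections extend to all first order deformations of $V$. Apply this to the class in $H^1(\ad V)$ of the principal part $X/z$, where $X\in\fg=(\ad V)_x$. A section with value $v$ extends exactly when $Xv/z$ is the principal part of a global section. Therefore
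\begin{equation}\label{raise}
\fg\cdot U_j\subset U_{j+1}.
\end{equation}

Write $\fg^jv$ for the span of the vectors $X_1\cdots X_jv$. For $v\ne0$ in $\fg$ or $\fp$, the closure of the orbit of $[v]$ contains the line of a highest weight vector $v_0$. So $\dim\fg^jv\ge\dim\fg^jv_0$. The values of $\dim\fg v_0$ for $\fg$ and $\fp$ are $n$ and $2n-4$ in the symplectic case, and $2n-6$ and $n-1$ in the orthogonal case. Hence
\begin{equation}\label{orbit}
\dim[\fg,v]\ge n+1-\kappa\quad\text{for every nonscalar }v\in\End V_x .
\end{equation}

\begin{lemma}\label{vanish}
Fix a line bundle $A$ of degree at most $g-2$. For general $V$, every section of $\End V\otimes A$ is scalar.
\end{lemma}

\begin{proof}
We may assume $\deg A=g-2$. Let $U=\ad V$ or $\fp V$, and suppose that $U\otimes A$ has a nonzero section, with value $v$ at a general point $x$. Since $\chi(U\otimes A(x))=0$, formulas \eqref{h1} and \eqref{raise} give
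\begin{equation}\label{count}
1+\dim\fg v\ \le\ h^0(U\otimes A(x))\ \le\ \sum_{j\ge2}\operatorname{codim}\fg^jv_0 .
\end{equation}
Suppose that $U_x=\fg$, or that $U_x=\fp$ in the symplectic case. Then $X^2v_0$ is a lowest weight vector for some $X$. In the first case take a lowest root vector. In the second, $v_0=e_1\wedge e_2$ in a symplectic basis $(e_i,f_i)$, and we take $X\colon e_i\mapsto f_i$. So the orthogonal complement of $\fg^2v_0$ for the trace form does not contain $v_0$. Being stable under a Borel subgroup, it is zero. This contradicts \eqref{count}.

In the orthogonal case with $U_x=\fp$, the vector $v_0$ is the square of an isotropic vector. The corresponding grading of $\fp$ has five pieces, of which the last two have dimensions $n-2$ and $1$. The space $\fg^jv_0$ contains the first $j+1$ pieces. So the right side of \eqref{count} is at most $n$, and $\dim[\fg,v]\le n-1$.

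The maps $\ad v\colon\fg\to\fp$ and $\ad v\colon\fp\to\fg$ are adjoint up to sign. So the conjugacy class of $v$ in $\End V_x$ has dimension at most $2n-2$, and $v$ is a scalar plus an operator of rank one. The scalar is an eigenvalue, hence a regular section of $A$. Subtracting it gives a map $V\to V\otimes A$ of rank one. If its kernel is $I_1$ and its image is $I_2\otimes A$, then $2\sigma\le\delta(I_1)+\delta(I_2)=g-2$. This is false.
\end{proof}

The next lemma plays the role of \cite[Lemma 5.6]{NR} and \cite[Lemma 4.2]{CCL}. Put
\[
\rho=\frac{(n+1-\kappa)(g-2)}{2n}\ <\ \sigma .
\]

\begin{lemma}\label{rigid}
Let $V$ be general and let $W\subset V$ have colength $d\le\rho$. Then every map $v\colon W\to V$ is multiplication by a rational function. If $d<2n$, this function is constant.
\end{lemma}

\begin{proof}
Suppose that the triples $(V,W,v)$ with $v$ nonscalar dominate $S$, and choose one as in (G). Put $W'=V+vV\subset V\otimes\cc(C)$, so that $W'/V$ has length at most $d$. Since every $\zeta\in H^1(\ad V)$ lifts, $\zeta v-v\zeta$ vanishes in $\Ext^1(W,W')$. So for general $x$ and all $X\in\fg$, there is a section of $\mathcal Hom(W,W')(x)$ with principal part $[X,v(x)]/z$.

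Let $D$ be a general effective divisor of degree $g-2$. Counting also the sections $1$ and $v$, we get from \eqref{orbit}
\[
h^0\big(\mathcal Hom(W,W')(D)\big)\ \ge\ 2+(n+1-\kappa)(g-2)=2+2n\rho .
\]
But $\End V$ has colength at most $2nd$ in $\mathcal Hom(W,W')$, and $h^0(\End V(D))=1$ by Lemma \ref{vanish}. This is a contradiction. Finally, a nonconstant function has a polar divisor of degree at least $2$, which forces $d\ge2n$.
\end{proof}

\begin{lemma}\label{syzygy}
Let $V$ be general and $\Lambda$ a finite dimensional vector space. Let $Y\subset V\otimes\Lambda$ be a nonzero subsheaf whose saturation contains no $V\otimes\lambda$ with $\lambda\ne0$. If $\delta(Y)\le\rho$, then $\delta(Y)\ge\rk Y+n$.
\end{lemma}

\begin{proof}
A basis of $\Lambda$ gives a filtration of $Y$ whose quotients are subsheaves of $V$. As $\rho<\sigma$, each has rank $0$ or $n$. So some coordinate projection embeds $Y$ in $V^{\oplus r}$ with colength $\delta(Y)$. The preimage in $Y$ of each summand has colength at most $\rho$ in that summand. By Lemma \ref{rigid}, all its components in $V\otimes\Lambda$ are given by rational functions.

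Thus the saturation of $Y$ is $V\otimes A$ for a subbundle $A\subset\Lambda\otimes\cO_C$ of rank $r$, and $H^0(A)=0$ by assumption. The bundle $A^*$ is generated by $r+1$ sections, which gives $0\to A\to\cO_C^{r+1}\to\det A^*\to0$. So $h^0(\det A^*)\ge r+1$, and hence $\deg A^*\ge r+1$. Therefore $\delta(Y)\ge n(r+1)$.
\end{proof}

\begin{lemma}\label{hyper}
In the orthogonal case, suppose that $C$ has a hyperelliptic involution $\iota$. Fix a line bundle $A$ with $\ell+\deg A\le3$. Then $H^0(V\otimes\iota^*V\otimes A)=0$ for general $V$.
\end{lemma}

\begin{proof}
Let $v$ be a section, $x$ a general point, and $H=\cO_C(x+\iota x)$. The argument for \eqref{raise} gives, for each $X\in\fg$, a section $v_X$ of $V\otimes\iota^*V\otimes A\otimes H$ with value $(X\otimes1)v(x)$ at $x$. Contract $v_X$ with $v_Y$ in the first factor. The result is a section of $\iota^*\End V\otimes A'$, for a fixed $A'$ of degree at most $10$. It is scalar by Lemma \ref{vanish}.

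The products $XY$ span $\End V_x$, since their span is a subrepresentation which contains $\fg$, the Casimir operator and a nonscalar square. So the pull-back of every bilinear form under $v(x)\colon V_{\iota x}^*\to V_x$ is zero or nondegenerate. Taking forms of rank one, we get $v(x)=0$.
\end{proof}

\subsection{A theta divisor through a general point}\label{theta}
Ghione's theorem \cite{Gh,Laz} gives the following: if $E$ is any bundle with $\chi(E)=0$ and $t^2\le g$, then $h^0(E\otimes A)\ge t$ for some line bundle $A$ of degree $0$.

Put $s=1$ if $\ell$ is even, $s=2$ if $\ell$ is odd, and $t=\kappa s$. We call the symplectic case with $n=4$ and $\ell$ odd the \emph{special case}.

\begin{lemma}\label{BN}
Let $V$ be general. Outside the special case, there is a bundle $F$ of rank $s$ and slope $\mu+g-1$ such that $t'=\dim\Hom(V,F)$ satisfies
\[
t\ \le\ t'\ \le\ \tfrac12(t^2+1).
\]
In the special case, there is a line bundle $F$ of degree $\mu+g-\frac12$ with $\Ext^1(V,F)=0$, so that $t'=t=2$.
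\end{lemma}

\begin{proof}
In the special case, fix $F$. If $V\otimes K\otimes F^{-1}$ had a nonzero section for general $V$, then \eqref{raise} would give $U_j=V_x$ for all $j\ge1$. By \eqref{h1} its $H^1$ would vanish, although its Euler characteristic is $-2$.

In the other cases, let $T$ be the fine moduli space of stable bundles of rank $s$ and slope $\mu+g-1$. By Ghione's theorem, some component $Y$ of the determinantal locus $\{\dim\Hom(V,F)\ge t\}\subset S\times T$ dominates $S$. It has codimension at most $t^2$. So for a general $(V,F)\in Y$, the bundle $F$ avoids any given closed subset of $T$ of codimension greater than $t^2$. The conormal space of $Y$ at $(V,F)$ contains the image of the Petri map
\[
\Hom(V,F)\otimes\Hom(F,V\otimes K)\to H^0(\ad V\otimes K)\oplus H^0(\End F\otimes K).
\]
This map kills $\tau\otimes\psi$ exactly when $\psi\tau$ is self-adjoint and $\tau\psi=0$. We show that this does not happen for $\tau,\psi\ne0$. Then Hopf's lemma \cite[p.~108]{ACGH} says that the image has dimension at least $2t'-1$, which proves the claim.

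First, $\tau$ and $\psi$ have rank $s$. Otherwise $s=2$, $n\ge6$, and the image of $\tau$ or the kernel of $\psi$ is a line bundle of degree at least $\mu+\sigma$. Then $F$ has Segre invariant at most $2(g-1)/n$. Bundles with Segre invariant at most $i$ form a subset of codimension at least $g-1-i$ in $T$ \cite{LN}, and $\frac23(g-1)>t^2$.

So $\psi\tau$ has rank $s$. Let $I\otimes K$ be its saturated image. If $\psi\tau$ is self-adjoint, then $\ker\tau=I^\perp$, and $\tau\psi=0$ says that $I$ is isotropic. We get inclusions
\[
I^\vee\subset F\subset I\otimes K,
\]
each of colength $a=s(g-1)-\delta(I)$. Let $D_1,D_2$ be the divisors of their determinants.

In the orthogonal case, $(\det F)^2\cong(K\otimes L)^s(D_1-D_2)$. This confines $F$ to codimension at least $g-2a$. By \eqref{Siso}, $a=0$ if $s=1$, and $a\le(g-1)/(n-3)\le(g-1)/3$ if $s=2$. In both cases $g-2a>t^2$.

In the symplectic case the composite $I^\vee\to I\otimes K$ is alternating. So $s=2$, and it is given by a section of $\det I\otimes K\otimes L^{-1}$ whose divisor $D$ satisfies $D_1+D_2=2D$. Then $\det F\cong K\otimes L(D_1-D)$. As $-D\le D_1-D\le D$, the positive and negative parts of $D_1-D$ have total degree at most $a$. By \eqref{Siso}, $a\le3(g-1)/(n-1)\le\frac35(g-1)$. So $F$ is confined to codimension at least $g-a>4=t^2$.
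\end{proof}

\section{Seshadri constants}\label{seshadri}

Let $V$ be general. Let $u\colon B\to\M$ be the normalization of a curve $\Gamma$ through $[V]$, with model $\V$. The scheme $Z=u^{-1}([V])$ is a divisor of degree $m=\mult_{[V]}\Gamma$. Since $V$ is stable, $\V|_{C\times Z}\cong V\otimes\cO_Z$. Put $k=k(\V)$ and $e=e(\V)$. By \eqref{degree}, we must show that $k\ge\kappa m$.

\subsection{Reduction to Hecke modifications}
Faltings \cite[Theorem I.2]{Fa} proved that for a semistable bundle $X$ on $C$ there is a bundle $E_0\ne0$ such that $X\otimes E_0$ has no cohomology. We use the following consequence.

\begin{itemize}
\item[(F)] Given finitely many semistable bundles $X_i$ and a rational number $\nu$, there is a bundle $E$ of slope $\nu$ such that each $X_i\otimes E$ has $H^0=0$ or $H^1=0$.
\end{itemize}

For a single $X_i$, take a bundle of slope $\nu$ which is contained in, or contains, some $E_0^{\oplus r}$ with finite colength. For several, pass to direct sums of a common rank. The conditions are open, and the stack of bundles of given rank and degree is irreducible.

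\begin{prop}\label{close}
If $k<\kappa m$, then for general $b\in B$ the bundles $V$ and $V_b$ have a common subsheaf of colength less than $2\kappa$.
\end{prop}

\begin{proof}
Take $F$ as in Lemma \ref{BN}, and put $\cH=q_*(\V^*\otimes F)$.

\emph{Step 1. We may assume that $\cH\ne0$ and}
\begin{equation}\label{slopeH}
\mu(\cH)+\frac en\ >\ -\frac{t}{2t'}\,m .
\end{equation}
In the special case $\cH$ has rank $2$ and degree at least $-k-e/2$ by \eqref{grr}, which gives \eqref{slopeH}.

In the other cases, consider also the pair $(\V^\vee,F^\vee\otimes K)$. It has the same $t'$, and by relative duality it gives the bundle $\cH'=R^1q_*(\V^*\otimes F)^*$ in place of $\cH$. Both bundles have the same rank $h\le t'$. The restriction of $R^1q_*(\V^*\otimes F)$ to $Z$ is free of rank $t'$, so the torsion of this sheaf has length at least $(t'-h)m$. By \eqref{grr},
\[
\deg\cH+\deg\cH'\ \ge\ (t'-h)m-sk\ >\ (t'-t-h)m .
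\]
Hence $h>0$, and $\mu(\cH)+\mu(\cH')>-tm/t'$. Since $e(\V^\vee)=-e$, one of the two pairs satisfies \eqref{slopeH}. We continue with that pair.

Put $\Lambda=\Hom(V,F)$ and $\alpha=2\kappa t'/(2t'-t)$, so that $\alpha\le2\kappa\le n$. Let $\cH_1\subset\cH$ be the first term of the Harder--Narasimhan filtration. Fix $b$ such that $V_b$ is general in the sense of \S\,\ref{subsheaves}, and fix a nonzero $\tau\in\cH_1|_b\subset\Hom(V_b,F)$. Define
\[
X=\ker\big((\tau,\mathrm{ev})\colon V_b\oplus(V\otimes\Lambda)\to F\big).
\]

\emph{Step 2. There is a subsheaf $Y\subset X$ with $\delta(Y)<\alpha\rk Y/n$.}
Otherwise all Harder--Narasimhan slopes of $X$ are at most $\mu-\alpha/n$. By (F), there is a bundle $E$ of slope $g-1-\mu+\alpha/n$ with $H^0(X\otimes E)=0$ and $H^1(V_b\otimes E)=0$. The bundle $\cG=q_*(\V\otimes E)$ has rank $\alpha\rk E$, and \eqref{grr} gives
\[
\mu(\cG)-\frac en\ \ge\ -\frac k\alpha\ >\ -\Big(1-\frac t{2t'}\Big)m .
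\]
Let $\cG_1$ be the first term of its Harder--Narasimhan filtration. By \eqref{slopeH}, $\cH_1\otimes\cG_1$ is semistable of slope greater than $-m$.

Let $Q$ be the cokernel of $\Lambda\otimes H^0(V\otimes E)\to H^0(F\otimes E)$. Composition gives a map
\[
\cH\otimes\cG\to H^0(F\otimes E)\otimes\cO_B\to Q\otimes\cO_B .
\]
It vanishes on $Z$, because $\V$ is constant there. So it takes values in $Q\otimes\cO_B(-Z)$, which is semistable of slope $-m$ or zero. Therefore it kills $\cH_1\otimes\cG_1$. For a nonzero $w\in\cG_1|_b\subset H^0(V_b\otimes E)$, the section $\tau(w)$ thus comes from $\Lambda\otimes H^0(V\otimes E)$. This gives a nonzero section of $X\otimes E$, a contradiction.

\emph{Step 3. The sheaf $Y$ is the required common subsheaf.}
The genus bounds give the following values.
\[
\begin{array}{l|c|c|c|c|c|c}
 & t & t' & \alpha(t'+1) & \sigma & \alpha t' & \rho\\ \hline
\text{symplectic, $\ell$ even} & 1 & 1 & 4 & \ge6 & 2 & >3\\
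\text{symplectic, $\ell$ odd} & 2 & 2 & 6 & \ge6 & 4 & >3\\
\text{orthogonal, $\ell$ even} & 2 & 2 & 12 & >15 & 8 & >7\\
\text{orthogonal, $\ell$ odd} & 4 & 4,\dots,8 & \le24 & >43 & <22 & >21
\end{array}
\]
Since $\rk Y<(t'+1)n$, we have $\delta(Y)<\sigma$. Filter $Y$ using the summands of $V_b\oplus V^{\oplus t'}$. Each quotient must have rank $0$ or $n$. So $\rk Y\le t'n$, and $\delta(Y)$ is an integer less than $\alpha t'$. Hence $\delta(Y)\le\rho$.

Let $Y_0=Y\cap(V\otimes\Lambda)$. Its saturation lies in $\ker(\mathrm{ev})$, which contains no $V\otimes\lambda$ with $\lambda\ne0$. If $Y_0\ne0$, then Lemma \ref{syzygy} gives
\[
\delta(Y)\ge\delta(Y_0)\ge\rk Y_0+n\ge\rk Y,
\]
contrary to $\alpha\le n$. So $Y$ embeds in $V_b$, with colength less than $\alpha$. As $\tau\ne0$, some component $Y\to V$ is nonzero. It is injective by Lemma \ref{small}, applied to $V_b$.
\end{proof}

\subsection{Families of Hecke modifications}

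\begin{lemma}\label{nef}
Let $V$ be general, let $B$ be any smooth projective curve, and let $\W\subset p^*V$ be a flat family of subsheaves of colength $\kappa$. Then $k(\W)\ge0$.
\end{lemma}

\begin{proof}
Put $\T=p^*V/\W$. By \eqref{grr},
\begin{equation}\label{kT}
k(\W)=-k(\T)=\deg q_*\T+(g-1-\mu)\,e(\T).
\end{equation}
For any map $x\colon B\to C$, the bundle $x^*V$ is semistable. So a quotient bundle $A$ of $x^*V$, viewed as a sheaf on the graph of $x$, satisfies
\begin{equation}\label{kA}
-k(A)\ge(g-1)\rk A\cdot\deg x\ge0 .
\end{equation}
This proves the lemma for $\kappa=1$. Let $\kappa=2$. After a finite base change, $\T$ is supported on the graphs of two maps $x,y\colon B\to C$.

Suppose $x=y$. Either $\T$ is a quotient bundle of $x^*V$, or it is an extension of a quotient line bundle $A$ by a line bundle $A'$ on the graph. In the latter case we may assume that the ideal of the graph acts nontrivially. This action gives a nonzero map $A\otimes x^*K\to A'$, so $\deg A'\ge\deg A$. In both cases \eqref{kA} suffices.

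Suppose $x\ne y$. Then $\T$ embeds in $A_x\oplus A_y$, where $A_x,A_y$ are quotient line bundles of $x^*V$ and $y^*V$. The cokernel is a quotient of both, so its length is at most $\deg(x,y)^*\Delta$, where $\Delta\subset C\times C$ is the diagonal. If $(x,y)$ is constant, we are done. Otherwise let $D\subset C\times C$ be its image, with degrees $r_1,r_2$ over the two factors. By \eqref{kA}, it suffices to have
\begin{equation}\label{corr}
D\cdot\Delta\le(g-1)(r_1+r_2).
\end{equation}
Take $\pi\colon C\to\pp^1$ of least degree $j$, so that $j\le(g+3)/2\le g-1$. Write $C\times_{\pp^1}C=\Delta+D'$. If $D\not\subset D'$, then $D\cdot\Delta\le j(r_1+r_2)$. If $D\subset D'$, then $r_1=r_2$ and $D\cdot\Delta\le D'\cdot\Delta=2j+2g-2\le4(g-1)$. So \eqref{corr} can fail only if $D$ is the graph of an automorphism with more than $2g-2$ fixed points. By the Hurwitz formula, this is a hyperelliptic involution $\iota$.

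It remains to treat $y=\iota x$. Put $f=\pi x\colon B\to\pp^1$, so that $e(\T)=\deg f$ and $q_*\T$ is a quotient of $f^*\pi_*V$. The surjection $\pi_*V\otimes\pi_*V\to\pi_*(V\otimes\iota^*V)$ is compatible with the involutions exchanging the factors. So the image $G$ of $\bigwedge^2\pi_*V$ is a direct summand of $\pi_*(V\otimes\iota^*V)$. The surjection $f^*\bigwedge^2\pi_*V\to\det q_*\T$ factors through $f^*G$, because at a general point it kills $\bigwedge^2V_x\oplus\bigwedge^2V_y$.

Let $i$ be the largest integer less than $\mu-g+1$. The Serre dual of $V\otimes\iota^*V\otimes\pi^*\cO(-i-2)$ has slope $2(i-\mu+g+1)\le3$. By Lemma \ref{hyper}, $H^1(G(-i-2))=0$. So every summand of $G$ has degree at least $\mu-g+1$. Thus $\deg q_*\T\ge(\mu-g+1)\deg f$, and \eqref{kT} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose $k<\kappa m$. Let $d$ be the least integer such that $V$ and $V_b$ have a common subsheaf of colength $d$ for infinitely many $b$. By Proposition \ref{close}, $1\le d<2\kappa$. For every $W\subset V$ of colength $d$ we have
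\begin{equation}\label{unique}
\Hom(W,W^\vee)=\cc .
\end{equation}
Indeed, the preimage of $V$ under such a map has colength at most $2d$ in $V$. As $2d\le\rho$ and $d<n$, Lemma \ref{rigid} applies.

A finite base change multiplies $k$ and $m=\deg Z$ by the same number. Using the properness of the Quot scheme, we may therefore assume that there is a flat family $\W\subset p^*V$ of colength $d$ with $\Hom(W_b,V_b)\ne0$ for all $b$. After twisting $\V$, we get a map $\phi\colon\W\to\V$ which is nonzero on every fiber. It is injective on every fiber by Lemma \ref{small}.

For general $b$, the form of $V_b$ restricts to a multiple of $\omega$ on $W_b$, by \eqref{unique}. So $\phi_b^{-1}$ maps $V_b$ into $W_b^\vee$. Since the divisor of $\det\phi$ contains no fiber of $q$, the rational map $\phi^{-1}\colon\V\dashrightarrow\W^\vee$ is regular in codimension one, hence regular. We obtain
\[
\W\subset\V\subset\W^\vee,
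\]
and $V_b/W_b$ is Lagrangian in $W_b^\vee/W_b$ for general $b$, hence for all $b$.

Consider the induced map
\[
\psi\colon\V/\W\to\W^\vee/p^*V .
\]
For general $b$ we have $V\cap V_b=W_b$ by the minimality of $d$, so $\psi_b$ is an isomorphism. On the other hand, \eqref{unique} gives $\Hom(V,W_b^\vee)=\cc$ for all $b$. So $\Hom(V\otimes\cO_Z,\W^\vee|_{C\times Z})$ has dimension at most $m$, and consists of the $\cO_Z$-multiples of the inclusion. Since $\V|_{C\times Z}\cong V\otimes\cO_Z$, the map $\psi$ vanishes over $Z$. Its cokernel therefore has length at least $dm$, and
\[
k\ =\ k(\W)+k(\V/\W)\ \ge\ k(\W)+k(\W^\vee/p^*V)+dm\ =\ 2k(\W)+dm .
\]

In the symplectic case $d=1$. In the orthogonal case, the Lagrangians $V/W_b$ and $V_b/W_b$ are transverse for general $b$ and equal for $b\in Z$. The dimension of their intersection has constant parity, so $d$ is even, and $d=2$. Thus $d=\kappa$ in both cases. Lemma \ref{nef} now gives $k\ge\kappa m$, a contradiction.

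This proves the inequality. The Hecke curves through $[V]$ have degree $2n\kappa$, so they attain it.
\end{proof}

\end{document}
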